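\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ato}{\overset{\mathrm{a.s.}}{\to}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\as}{a_{\mathrm{s}}}
\newcommand{\ds}{d_{\mathrm{s}}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}
\title{A Short Proof of the Bayes-Optimality of Convolutional AMP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Takeuchi's theorem on
convolutional approximate message-passing (CAMP): for right-orthogonally
invariant sensing matrices, CAMP is Bayes-optimal whenever its state evolution
(SE) converges and the fixed point is unique. The Gaussian errors are drawn
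first, and a Haar matrix is fitted to them afterwards, so that the algorithm is
never conditioned on its past. The error recursion is solved by one resolvent.
The tap coefficients, the SE equation, and the fixed point then follow from the
first two moments of that resolvent. The proof allows singular covariances and
removes one hypothesis of the original theorem.
\end{abstract}

\section{Introduction}
\subsection{Compressed Sensing}
Consider the recovery of a signal $\bm{x}\in\mathbb{R}^{N}$ with independent and
identically distributed (i.i.d.) elements from $M\leq N$ measurements
\begin{equation}
\bm{y}=\bm{A}\bm{x}+\bm{w},
\end{equation}
where $\bm{A}$ is right-orthogonally invariant and the noise has variance
$\sigma^{2}$. The dimensions tend to infinity at a fixed ratio. The benchmark
for this problem is the pair of equations
\begin{equation} \label{FP}
\as=\frac{\sigma^{2}}{R(-\ds/\sigma^{2})},\qquad \ds=\mmse(\as).
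\end{equation}
Here $R$ is the R-transform of the limiting spectrum of $\bm{A}^{\T}\bm{A}$, and
$\mmse(a)$ is the minimum mean-square error (MSE) of one signal element in
Gaussian noise of variance $a$. These are the replica equations for the MSE of
the posterior mean~\cite{Takeda,Tulino}; see \cite{Barbier,Li} for rigorous
results on that interpretation. As in \cite{CAMP}, an algorithm is called
Bayes-optimal if (\ref{FP}) has a unique solution and the MSE of the algorithm
tends to $\ds$.

\subsection{Message-Passing}
Approximate message-passing (AMP)~\cite{DMM,BM} is designed for i.i.d.\
matrices. Orthogonal/vector AMP~\cite{OAMP,VAMP,EP} covers the invariant class,
at the price of a matrix inversion. Takeuchi's convolutional AMP
(CAMP)~\cite{CAMP0,CAMP} replaces the inversion with a convolution of past
messages. The main result of \cite{CAMP}, stated in its Theorems~4 and~5, is that
the MSE of CAMP with Bayes-optimal denoisers obeys a two-dimensional state
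evolution (SE) equation whose limit, if it exists, solves (\ref{FP}).

The original proof occupies five appendices. It analyzes a general error model
by Bolthausen's conditioning technique~\cite{Bolthausen}, in a simultaneous
induction on ten properties that imports a strong law and eigenvalue bounds from
\cite{EP}. A second induction embeds CAMP in that model. The taps and the SE
equation are extracted from infinite hierarchies of moment recursions by
evaluating generating functions at their poles.

Several other treatments of asymptotic Gaussianity have appeared since.
Fan~\cite{Fan} combines conditioning with free cumulants. Liu and
Ma~\cite{LiuMa} reduce algorithms to the SE theorem for long-memory orthogonal
AMP. Gorini {\em et al.}~\cite{Gorini} use diagram expansions. \c{C}akmak
{\em et al.}~\cite{Cakmak} combine Lu's Householder
representation~\cite{Lu} with concentration estimates for the iterates. We know
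of no later proof of the SE equation of CAMP or of its fixed point.

\subsection{Methodology}
The proof has three steps. The first is to draw the ideal Gaussian errors and to
choose an orthogonal matrix that nearly maps the ideal inputs to the ideal
outputs. This matrix is exactly Haar-distributed. The comparison with CAMP is
then a pathwise continuity argument. The closest earlier work is that of
Reeves~\cite{Reeves}, who couples a Gaussian matrix to a comparison process and
concludes by Lipschitz stability. We adopt that strategy. Our coupling is the
deferred-decision description of a Haar matrix~\cite{Lu}, read backwards and
applied to the ideal errors.

The second step is to absorb the time-varying Onsager factors into a shift
operator. The error recursion can then be solved for each eigenvalue, and the SE
equation becomes a partial-fraction identity. The error variables and the
underlying rescaling are those of \cite{CAMP}. Generating functions were used
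for long-memory algorithms earlier in \cite{Opper}.

The last step is to let time tend to infinity in the scalar errors themselves.
The convolution collapses to a linear minimum-MSE filter, as the memory filter
does in memory AMP~\cite{MAMP}. Two second moments identify its parameter.

\subsection{Contributions}
Theorem~\ref{thm_main} is the Bayes-optimality theorem of \cite{CAMP}, including
the almost sure link between the algorithm and its SE. It omits the hypothesis
$1+(\xi-1)\Theta'(\xi)\neq0$ of \cite[Theorem~5]{CAMP}. No SE theorem and no
lemma of \cite{CAMP} is invoked. In particular, the general error model of
\cite[Theorem~1]{CAMP} is bypassed, and we do not reprove it in its generality.

\subsection{Organization}
Section~\ref{sec2} constructs the coupling, and Section~\ref{sec3} applies it to
CAMP. These two sections are a complete proof when $\|\bm{A}\|$ is bounded and
the tap series converges near the fixed point. The latter convergence is taken
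for granted in \cite[Appendix~E]{CAMP}. Two short appendices show that neither
condition is needed.

\subsection{Notation}
For $\bm{v}\in\mathbb{R}^{N}$, let $\langle\bm{v}\rangle=N^{-1}\sum_{n}v_{n}$
and $|\bm{v}|=N^{-1/2}\|\bm{v}\|$. We write $\bm{u}\simeq\bm{v}$ if
$|\bm{u}-\bm{v}|\ato0$. Scalar functions act on vectors element by element. A
function $\varphi$ is pseudo-Lipschitz if
$|\varphi(p)-\varphi(p')|\leq C(1+\|p\|+\|p'\|)\|p-p'\|$. Quantities with a
negative time index are zero. Power series are formal unless evaluated at a
number, and the variable $s$ corresponds to $z^{-1}$ in \cite{CAMP}.

\section{Coupling Framework} \label{sec2}
\subsection{Definitions and Assumptions}
Let $\bm{A}=\bm{U}\bm{\Sigma}\bm{V}^{\T}$ be a singular-value decomposition and
$\bm{\Lambda}=\bm{\Sigma}^{\T}\bm{\Sigma}=\mathrm{diag}(\lambda_{n})$. The
objects $\bm{x}$, $(\bm{U},\bm{\Sigma})$, $\bm{V}$, and $\bm{w}$ are
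independent. The following assumptions, taken from \cite{CAMP}, hold throughout.

\begin{assumption} \label{ass_x}
The elements of $\bm{x}$ are i.i.d.\ copies of a variable $\rv{x}$ with mean zero
and variance one. They obey the strong law
$\langle\varphi(\bm{x})\rangle\ato\E[\varphi(\rv{x})]$ for each pseudo-Lipschitz
$\varphi$.
\end{assumption}
\begin{assumption} \label{ass_A}
The matrix $\bm{V}$ is Haar-distributed. There is a bounded random variable
$\lambda\geq0$ with $\E[\lambda]=1$ such that
$N^{-1}\mathrm{Tr}(\bm{\Lambda}^{j})\ato\E[\lambda^{j}]$ for every $j$.
\end{assumption}
\begin{assumption} \label{ass_w}
The law of $\bm{w}$ is orthogonally invariant, and
$M^{-1}\|\bm{w}\|^{2}\ato\sigma^{2}>0$.
\end{assumption}

Convergence of moments is the sense in which spectral convergence is used in
\cite{CAMP}, where the taps are defined through these limits.

Rescale $\bm{U}^{\T}\bm{w}$ to an independent chi-distributed length and append
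$N-M$ independent Gaussian elements. By Assumption~\ref{ass_w}, this gives a
vector $\bm{\omega}\sim\mathcal{N}(\bm{0},\sigma^{2}\bm{I}_{N})$, independent of
$(\bm{x},\bm{\Lambda})$, such that
\begin{equation}
\bm{V}^{\T}\bm{A}^{\T}\bm{w}=\rho\bm{\Lambda}^{1/2}\bm{\omega},\qquad \rho\ato1.
\end{equation}
The data $\mathfrak{F}=(\bm{x},\bm{\Lambda},\bm{\omega},\rho)$ are independent
of $\bm{V}$.

\subsection{Scalar Error Model}
\begin{definition}
A scalar model consists of five independent objects, namely $\rv{x}$, $\lambda$,
$\omega\sim\mathcal{N}(0,\sigma^{2})$, and two zero-mean Gaussian sequences
$\{\rv{b}_{t}\}$ and $\{\rv{h}_{t}\}$, together with
\begin{itemize}
\item Lipschitz functions $\tilde{\rv{q}}_{t}$ of
$(\rv{x},\rv{h}_{0},\ldots,\rv{h}_{t-1})$, and
\item linear forms $\rv{m}_{t}$ in
$(\rv{b}_{0},\ldots,\rv{b}_{t},\sqrt{\lambda}\omega)$ whose coefficients are
polynomials in $\lambda$,
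\end{itemize}
such that, for all $t',t\geq0$,
\begin{gather}
\E[\rv{b}_{t'}\rv{b}_{t}]=\E[\tilde{\rv{q}}_{t'}\tilde{\rv{q}}_{t}],\qquad
\E[\rv{h}_{t'}\rv{h}_{t}]=\E[\rv{m}_{t'}\rv{m}_{t}], \label{cov}\\
\E[\rv{h}_{t'}\tilde{\rv{q}}_{t}]=\E[\rv{b}_{t'}\rv{m}_{t}]=0. \label{orth}
\end{gather}
\end{definition}

Fix a horizon $T$. Take $N$ i.i.d.\ copies of
$(\rv{b}_{t},\rv{h}_{t})_{t\leq T}$, independent of $\mathfrak{F}$, and use
$(x_{n},\lambda_{n},\omega_{n})$ for $(\rv{x},\lambda,\omega)$ in the $n$th
copy. This defines the {\em ideal errors}
$\bm{b}_{t}^{*},\bm{h}_{t}^{*},\tilde{\bm{q}}_{t}^{*},\bm{m}_{t}^{*}
\in\mathbb{R}^{N}$.

\begin{lemma} \label{lem_LLN}
Consider a pseudo-Lipschitz function of $(\rv{x},\rv{h}_{0},\ldots,\rv{h}_{T})$,
or a polynomial in $(\lambda,\sqrt{\lambda}\omega,\rv{b}_{0},\ldots,\rv{b}_{T})$.
Its average over the $N$ copies converges almost surely to its expectation,
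whatever the dependence between different $N$.
\end{lemma}
\begin{IEEEproof}
Condition on $(\bm{x},\bm{\Lambda})$. The conditional mean of the $n$th term is
a pseudo-Lipschitz function of $x_{n}$ or a polynomial in $\lambda_{n}$, so
Assumptions~\ref{ass_x} and \ref{ass_A} give the limit of the means. The centered
terms are independent, with fourth moments at most $c_{n}^{2}$, where
$c_{n}=C(1+x_{n}^{2}+\lambda_{n}^{j})$ for some $C$ and $j$. Their average
therefore has fourth moment at most $3\langle\bm{c}\rangle^{2}/N^{2}$. Almost
surely, $\langle\bm{c}\rangle$ is eventually below a constant $C'$. Apply
Markov's inequality on $\{\langle\bm{c}\rangle\leq C'\}$ and the Borel--Cantelli
lemma.
\end{IEEEproof}

\subsection{Fitting a Haar Matrix}
For a list $\bm{l}_{1},\ldots,\bm{l}_{k}\in\mathbb{R}^{N}$ with $k<N$, let
$\bm{l}_{1}^{\circ},\ldots,\bm{l}_{k}^{\circ}$ be its Gram--Schmidt
orthonormalization. A vector with zero residual is replaced by the first
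standard basis vector with nonzero residual.

\begin{lemma} \label{lem_fit}
Let $\mathfrak{F}_{0}\subset\cdots\subset\mathfrak{F}_{k}$ be $\sigma$-fields,
and let $\bm{l}_{i},\bm{r}_{i}\in\mathbb{R}^{N}$ be
$\mathfrak{F}_{i}$-measurable. Suppose that in each pair
$(\bm{l}_{i},\bm{r}_{i})$ one specified member is
$\mathfrak{F}_{i-1}$-measurable, while the other is standard Gaussian and
independent of $\mathfrak{F}_{i-1}$. Given $\mathfrak{F}_{k}$, draw $\bm{O}$
uniformly from the orthogonal matrices with
$\bm{O}\bm{r}_{i}^{\circ}=\bm{l}_{i}^{\circ}$ for all $i$. Then $\bm{O}$ is
Haar-distributed and independent of $\mathfrak{F}_{0}$.
\end{lemma}
\begin{IEEEproof}
The matrices that satisfy the first $i$ constraints form a coset of the group
$\mathcal{G}_{i}$ of orthogonal maps fixing
$\bm{l}_{1}^{\circ},\ldots,\bm{l}_{i}^{\circ}$. Let $\nu_{i}$ be the uniform law
on this coset, that is, its unique $\mathcal{G}_{i}$-invariant law.

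Condition on $\mathfrak{F}_{i-1}$ and suppose that $\bm{l}_{i}$ is the Gaussian
member. Then $\bm{r}_{i}^{\circ}$ is fixed, and the law of $\bm{l}_{i}^{\circ}$
is $\mathcal{G}_{i-1}$-invariant. Thus $\E[\nu_{i}|\mathfrak{F}_{i-1}]$ is a
$\mathcal{G}_{i-1}$-invariant law on the $(i-1)$th coset, and so equals
$\nu_{i-1}$. If $\bm{r}_{i}$ is the Gaussian member, apply the same argument to
$\bm{O}^{\T}$. Hence $\E[\nu_{k}|\mathfrak{F}_{0}]=\nu_{0}$, which is the Haar
measure.
\end{IEEEproof}

\begin{theorem} \label{thm_coupling}
The ideal errors of any scalar model can be coupled with $\bm{V}$ so that
\begin{equation} \label{coupling}
\bm{V}^{\T}\tilde{\bm{q}}_{t}^{*}\simeq\bm{b}_{t}^{*},\qquad
\bm{V}\bm{m}_{t}^{*}\simeq\bm{h}_{t}^{*}\qquad\text{for all }t\leq T.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Orthonormalize $\rv{b}_{0},\ldots,\rv{b}_{T}$ in $L^{2}$, discarding terms with
zero residual, and form the same linear combinations of the
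$\tilde{\rv{q}}_{t}$. Do likewise with the $\rv{h}_{t}$ and the $\rv{m}_{t}$.
List the resulting pairs as $(\rv{l}_{i},\rv{r}_{i})$, in the order inherited
from
\begin{equation} \label{order}
(\tilde{\rv{q}}_{0},\rv{b}_{0}),\ (\rv{h}_{0},\rv{m}_{0}),\
(\tilde{\rv{q}}_{1},\rv{b}_{1}),\ (\rv{h}_{1},\rv{m}_{1}),\ \ldots
\end{equation}
By (\ref{cov}) and (\ref{orth}), both $\{\rv{l}_{i}\}$ and $\{\rv{r}_{i}\}$ are
orthonormal, and every pair in (\ref{order}) is almost surely a linear
combination of the pairs $(\rv{l}_{i},\rv{r}_{i})$.

One member of $(\rv{l}_{i},\rv{r}_{i})$ is a fresh standard Gaussian variable.
The other is a function of $(\rv{x},\lambda,\omega)$ and the earlier fresh
variables. The corresponding vectors $(\bm{l}_{i},\bm{r}_{i})$ thus satisfy
Lemma~\ref{lem_fit} with $\mathfrak{F}_{0}$ generated by $\mathfrak{F}$. It
follows that $(\mathfrak{F},\bm{O})$ has the law of $(\mathfrak{F},\bm{V})$. We
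may therefore take $\bm{O}=\bm{V}$, by drawing the ideal errors from their
conditional law given this pair.

By Lemma~\ref{lem_LLN}, the Gram matrices of $\{\bm{l}_{i}/\sqrt{N}\}$ and
$\{\bm{r}_{i}/\sqrt{N}\}$ tend to the identity. Hence
\[
\bm{V}\bm{r}_{i}\simeq\sqrt{N}\bm{V}\bm{r}_{i}^{\circ}
=\sqrt{N}\bm{l}_{i}^{\circ}\simeq\bm{l}_{i}.
\]
Lemma~\ref{lem_LLN}, applied to squared residuals, shows that the almost sure
linear relations above hold for the vectors up to $\simeq$. This gives
(\ref{coupling}).
\end{IEEEproof}

\section{Signal Recovery} \label{sec3}
\subsection{Convolutional Approximate Message-Passing}
Given Lipschitz denoisers $f_{t}$ and taps $\{g_{t},\theta_{t}\}$, CAMP starts
from $\bm{x}_{0}=\bm{0}$ and iterates
\begin{align}
\bm{z}_{t}&=\bm{y}-\bm{A}\bm{x}_{t}+\sum_{\tau=0}^{t-1}
\xi_{\tau}\cdots\xi_{t-1}
(\theta_{t-\tau}\bm{A}\bm{A}^{\T}-g_{t-\tau}\bm{I})\bm{z}_{\tau}, \label{z}\\
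\bm{x}_{t+1}&=f_{t}(\bm{x}_{t}+\bm{A}^{\T}\bm{z}_{t}),\qquad
\xi_{t}=\langle f_{t}'(\bm{x}_{t}+\bm{A}^{\T}\bm{z}_{t})\rangle.
\end{align}
For general denoisers we take $f_{t}'$ to be bounded and continuous almost
everywhere, as is customary~\cite{Feng}. This continuity is not stated in
\cite{CAMP}. It places no restriction on the main theorem, because Bayes-optimal
denoisers are smooth.

Put $G(s)=\sum_{t\geq0}g_{t}s^{t}$ and $\Theta(s)=\sum_{t\geq0}\theta_{t}s^{t}$,
with $g_{0}=\theta_{0}=1$. Define
\begin{gather}
\alpha=(1-s)G,\qquad \beta=1-(1-s)\Theta, \\
K(s,\lambda)=\alpha+\beta\lambda=\lambda+(1-s)(G-\lambda\Theta),\qquad
\Phi(s,\lambda)=\frac{G-\lambda\Theta}{K}=\frac{1-\lambda/K}{1-s}. \label{K}
\end{gather}
Since $K(0,\lambda)=1$, the resolvent $1/K$ is a power series in $s$ whose
coefficients are polynomials in $\lambda$. The taps of CAMP are chosen so that
\begin{equation} \label{tap}
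\E[\lambda/K]=1,\qquad\text{or equivalently}\qquad \E[\Phi]=0.
\end{equation}
We assume (\ref{tap}) from now on. For $t\geq1$, the coefficient of $s^{t}$ in
$\E[\lambda/K]$ is $-g_{t}$ plus a function of $\Theta$ and
$g_{1},\ldots,g_{t-1}$. Thus each $\Theta$ admits exactly one $G$.

\begin{remark}
Condition (\ref{tap}) is the tap rule of \cite{CAMP}. The array $g_{t}^{(j)}$
there is the coefficient of $s^{t}$ in $-\E[\lambda^{j}\Phi]$: its defining
recursion is the identity $K\Phi=G-\lambda\Theta$, multiplied by $-\lambda^{j}$
and averaged. The rule in \cite[Theorem~2]{CAMP} is $g_{t}^{(0)}=0$. Moreover,
the transform $\eta(x)=\E[(1+x\lambda)^{-1}]$ satisfies
\[
\eta(\beta/\alpha)=\E[\alpha/K]=1-\beta\,\E[\lambda/K].
\]
Hence (\ref{tap}) implies the closed form $\eta(\beta/\alpha)=1-\beta$ of
\cite[Theorem~3]{CAMP}, and is equivalent to it unless $\beta$ is the zero
series.
\end{remark}

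\subsection{Error Model}
Let $\hat{S}$ act on sequences by
$(\hat{S}\bm{v})_{t}=\xi_{t-1}\bm{v}_{t-1}$. Any power series in $\hat{S}$ is
well defined, because each time index involves only finitely many terms.
Quantities that do not depend on time are treated as constant sequences. Set
\[
\bm{q}_{t}=\bm{x}_{t}-\bm{x},\quad
\bm{h}_{t}=\bm{q}_{t}+\bm{A}^{\T}\bm{z}_{t},\quad
\tilde{\bm{q}}=\bm{q}-\hat{S}\bm{h},\quad
\bm{b}=\bm{V}^{\T}\tilde{\bm{q}},\quad
\bm{m}=\bm{V}^{\T}\bm{h},
\]
and $\bm{e}=\bm{V}^{\T}\bm{A}^{\T}\bm{z}=(1-\hat{S})\bm{m}-\bm{b}$. Equation
(\ref{z}) reads
$[G(\hat{S})-(\Theta(\hat{S})-1)\bm{A}\bm{A}^{\T}]\bm{z}=\bm{w}-\bm{A}\bm{q}$.
Multiplying by $\bm{V}^{\T}\bm{A}^{\T}$ and using
$\bm{V}^{\T}\bm{q}=\bm{m}-\bm{e}$, we get
\[
[G(\hat{S})-\bm{\Lambda}\Theta(\hat{S})]\bm{e}
=\rho\bm{\Lambda}^{1/2}\bm{\omega}-\bm{\Lambda}\bm{m}.
\]
Substituting for $\bm{e}$ and using (\ref{K}) solves the recursion:
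\begin{equation} \label{m_vec}
\bm{m}=\Phi(\hat{S},\bm{\Lambda})\bm{b}
+K(\hat{S},\bm{\Lambda})^{-1}\rho\bm{\Lambda}^{1/2}\bm{\omega}.
\end{equation}

The scalar counterpart uses the shift
$(S\rv{u})_{t}=\bar{\xi}_{t-1}\rv{u}_{t-1}$ and is given by
\begin{gather}
\rv{q}_{0}=-\rv{x},\qquad \rv{q}_{t+1}=f_{t}(\rv{x}+\rv{h}_{t})-\rv{x},\qquad
\bar{\xi}_{t}=\E[f_{t}'(\rv{x}+\rv{h}_{t})], \label{q_sc}\\
\tilde{\rv{q}}=\rv{q}-S\rv{h},\qquad
\rv{m}=\Phi(S,\lambda)\rv{b}+K(S,\lambda)^{-1}\sqrt{\lambda}\omega. \label{m_sc}
\end{gather}
Together with (\ref{cov}), these equations define $\tilde{\rv{q}}_{t}$,
$\rv{b}_{t}$, $\rv{m}_{t}$, $\rv{h}_{t}$, and $\bar{\xi}_{t}$ recursively, in
that order. Write
\begin{equation} \label{ad}
a_{t',t}=\E[\rv{h}_{t'}\rv{h}_{t}],\qquad d_{t',t}=\E[\rv{q}_{t'}\rv{q}_{t}].
\end{equation}

The two forms of (\ref{tap}) give
\begin{equation} \label{noise}
\E[\sqrt{\lambda}\omega\,\rv{m}_{t}]=\sigma^{2},\qquad
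\E[\rv{b}_{t'}\rv{m}_{t}]=0.
\end{equation}
By the Cauchy--Schwarz inequality, the first identity implies
$a_{t,t}\geq\sigma^{2}$, so $\rv{x}+\rv{h}_{t}$ has a density. Gaussian
integration by parts gives $\E[\rv{h}_{t}\tilde{\rv{q}}_{t+1}]=0$. Every
$\rv{h}_{t'}$ is a multiple of $\rv{h}_{t}$ plus a centered variable independent
of $(\rv{x},\rv{h}_{t})$, so $\E[\rv{h}_{t'}\tilde{\rv{q}}_{t+1}]=0$ too. The
same holds for $\tilde{\rv{q}}_{0}=-\rv{x}$. Thus (\ref{orth}) holds and we have
a scalar model. In particular,
\begin{equation} \label{bb}
\E[\rv{b}_{t'}\rv{b}_{t}]
=d_{t',t}-\bar{\xi}_{t'-1}\bar{\xi}_{t-1}a_{t'-1,t-1}.
\end{equation}

\subsection{Asymptotic Gaussianity}
\begin{theorem} \label{thm_gauss}
For every $T$ and every pseudo-Lipschitz $\varphi$,
\[
\langle\varphi(\bm{x},\bm{h}_{0},\ldots,\bm{h}_{T})\rangle
\ato\E[\varphi(\rv{x},\rv{h}_{0},\ldots,\rv{h}_{T})].
\]
In particular,
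$N^{-1}(\bm{x}_{t'}-\bm{x})^{\T}(\bm{x}_{t}-\bm{x})\ato d_{t',t}$.
\end{theorem}
\begin{IEEEproof}
Use the coupling of Theorem~\ref{thm_coupling}. By Lemma~\ref{lem_LLN} and the
Cauchy--Schwarz inequality, it suffices to prove
$\bm{h}_{t}\simeq\bm{h}_{t}^{*}$ for $t\leq T$.

Suppose that $\bm{h}_{\tau}\simeq\bm{h}_{\tau}^{*}$ and
$\xi_{\tau}\ato\bar{\xi}_{\tau}$ for $\tau<t$. For $\tau\leq t$, the Lipschitz
property gives $\tilde{\bm{q}}_{\tau}\simeq\tilde{\bm{q}}_{\tau}^{*}$, and then
(\ref{coupling}) gives $\bm{b}_{\tau}\simeq\bm{b}_{\tau}^{*}$. Consequently
\begin{equation} \label{weighted}
\bm{\Lambda}^{j}\bm{b}_{\tau}\simeq\bm{\Lambda}^{j}\bm{b}_{\tau}^{*}
\qquad\text{for every }j.
\end{equation}
This is immediate if $\|\bm{A}\|$ is bounded, and Appendix~\ref{app_A} proves it
in general. Comparing (\ref{m_vec}) with (\ref{m_sc}) now gives
$\bm{m}_{t}\simeq\bm{m}_{t}^{*}$, so $\bm{h}_{t}\simeq\bm{h}_{t}^{*}$ by
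(\ref{coupling}).

By Lemma~\ref{lem_LLN}, the empirical law of $\bm{x}+\bm{h}_{t}$ then converges
weakly, almost surely, to the law of $\rv{x}+\rv{h}_{t}$. That law has a density,
so $\xi_{t}\ato\bar{\xi}_{t}$. This completes the induction.
\end{IEEEproof}

\subsection{SE Equation}
Let the commuting variables $u$ and $v$ act on an array as $S$ acts on its first
and second index, respectively. For a series $F(s)$, write $F_{u}=F(u)$ and
$\Delta_{F}=(F_{u}-F_{v})/(u-v)$, which is a power series in $(u,v)$.

\begin{theorem} \label{thm_SE}
Let $J=G_{v}\Delta_{\Theta}-\Theta_{v}\Delta_{G}$, and regard $\sigma^{2}$ as a
constant array. Then
\begin{equation} \label{SE}
\{(u+v-1)J-\Delta_{\alpha}\}\,a=J\,d+\Delta_{\beta}\,\sigma^{2}.
\end{equation}
Conversely, if $\beta$ is not the zero series, then any solution of (\ref{SE}),
(\ref{q_sc}), and (\ref{ad}) with all $\bar{\xi}_{t}\neq0$ is the one defined
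above.
\end{theorem}
\begin{IEEEproof}
Taking covariances in (\ref{m_sc}) and using (\ref{bb}), we get
\begin{equation} \label{SE0}
a=\E[\Phi_{u}\Phi_{v}](d-uv\,a)
+\E\Big[\frac{\lambda}{K_{u}K_{v}}\Big]\sigma^{2}.
\end{equation}
Define the power series $D=(\alpha_{v}\beta_{u}-\alpha_{u}\beta_{v})/(u-v)$. Then
\[
\beta_{u}K_{v}-\beta_{v}K_{u}=(u-v)D,\qquad
\alpha_{v}K_{u}-\alpha_{u}K_{v}=(u-v)D\lambda.
\]
Multiply by $\lambda/(K_{u}K_{v})$, average, and use (\ref{tap}). This gives the
identities of power series
\[
D\,\E\Big[\frac{\lambda}{K_{u}K_{v}}\Big]=\Delta_{\beta},\qquad
D\,\E\Big[\frac{\lambda^{2}}{K_{u}K_{v}}\Big]=-\Delta_{\alpha}.
\]
By (\ref{K}) and (\ref{tap}), we also have
$(1-u)(1-v)\E[\Phi_{u}\Phi_{v}]=\E[\lambda^{2}/(K_{u}K_{v})]-1$. Since
\begin{equation} \label{DJ}
-\Delta_{\alpha}-D=\frac{\alpha_{v}(1-\beta_{u})-\alpha_{u}(1-\beta_{v})}{u-v}
=(1-u)(1-v)J,
\end{equation}
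it follows that $D\,\E[\Phi_{u}\Phi_{v}]=J$. Applying $D$ to (\ref{SE0}) yields
$(D+uvJ)a=Jd+\Delta_{\beta}\sigma^{2}$, which is (\ref{SE}) by (\ref{DJ}).

For the converse, divide the $(t',t)$ entry of each array by
$(\bar{\xi}_{0}\cdots\bar{\xi}_{t'-1})(\bar{\xi}_{0}\cdots\bar{\xi}_{t-1})$ and
use it as the coefficient of $u^{t'}v^{t}$. The action of $u$ and $v$ becomes
multiplication of power series. Since $D(u,0)=\beta(u)/u\neq0$, we may cancel $D$
and recover (\ref{SE0}), which determines $a$ recursively.
\end{IEEEproof}

With this rescaling and $(u,v)=(y^{-1},z^{-1})$, equation (\ref{SE}) is the
generating-function equation of \cite[Theorem~4]{CAMP}. Indeed, in the notation
used there, $\Delta_{\beta}=\Delta_{\Theta_{1}}-\Delta_{\Theta}$ and
$-\Delta_{\alpha}=\Delta_{G_{1}}-\Delta_{G}$. The time-domain form for $G=P/Q$ is
the $(t',t)$ entry of (\ref{SE}) after applying the invertible series
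$Q_{u}Q_{v}$. As a check, the AMP taps $\Theta=1$ and $G=1-s/\delta$, with
$\delta=M/N$, give the familiar equation $a=d/\delta+\sigma^{2}$.

\subsection{Fixed Point}
The Bayes-optimal denoiser is $f_{t}(r)=\E[\rv{x}\,|\,\rv{x}+\rv{h}_{t}=r]$. By
Bayes' formula it is smooth, and its derivative is the posterior variance divided
by $a_{t,t}$. Hence
\begin{equation} \label{bayes}
d_{t+1,t+1}=\mmse(a_{t,t}),\qquad \bar{\xi}_{t}=\mmse(a_{t,t})/a_{t,t}.
\end{equation}
We use the standard facts that $\mmse$ is continuous on $(0,\infty)$ and that
$0<\mmse(a)\leq a/(1+a)$~\cite{Guo}. The R-transform is defined by
\begin{equation} \label{R}
R(-x\eta(x))=\frac{1-\eta(x)}{x\eta(x)},\qquad x>0.
\end{equation}

\begin{theorem} \label{thm_main}
Let the denoisers be Bayes-optimal. Suppose that $a_{t',t}\to\as$ and
$d_{t',t}\to\ds$ as $t',t\to\infty$, and that $\Theta(\xi)=1$ at $\xi=\ds/\as$.
Then $(\as,\ds)$ solves (\ref{FP}), and
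\[
\lim_{t\to\infty}\lim_{N\to\infty}N^{-1}\|\bm{x}_{t}-\bm{x}\|^{2}=\ds
\qquad\text{almost surely.}
\]
In particular, CAMP is Bayes-optimal if (\ref{FP}) has a unique solution.
\end{theorem}

The value $\Theta(\xi)$ is understood inside the disc of convergence of $\Theta$,
as in \cite{CAMP}, where $\Theta$ is differentiated at $\xi$. Note that
$\beta(\xi)=\xi\neq0$ and $\bar{\xi}_{t}>0$. By Theorem~\ref{thm_SE}, it therefore
does not matter whether $(a,d)$ is defined by the scalar model or by the SE
equation.

\begin{IEEEproof}
The limit of the MSE follows from Theorem~\ref{thm_gauss}. Since
$\as\geq\sigma^{2}$, (\ref{bayes}) gives $\ds=\mmse(\as)$ and
$\bar{\xi}_{t}\to\xi\in(0,1)$. It remains to prove the first equation in
(\ref{FP}).

The covariances of $\{\rv{m}_{t}\}$ and $\{\rv{b}_{t}\}$ converge as
$t',t\to\infty$, so both sequences are Cauchy in $L^{2}$. Denote their limits by
$\rv{m}_{\infty}$ and $\rv{b}_{\infty}$. The sequence
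$\rv{e}=(1-S)\rv{m}-\rv{b}$ tends to
$\rv{e}_{\infty}=(1-\xi)\rv{m}_{\infty}-\rv{b}_{\infty}$. By (\ref{noise}) and
(\ref{bb}),
\begin{equation} \label{moments}
\E[\rv{b}_{\infty}^{2}]=-\E[\rv{e}_{\infty}\rv{b}_{\infty}]=\xi(1-\xi)\as,
\qquad \E[\rv{e}_{\infty}^{2}]=(1-\xi)\as.
\end{equation}
Equation (\ref{m_sc}) can be rewritten as
\begin{equation} \label{e_sc}
G(S)\rv{e}=\lambda\Theta(S)\rv{e}+\sqrt{\lambda}\omega-\lambda\rv{m}.
\end{equation}
For each $\epsilon>0$, any product of $j$ consecutive $\bar{\xi}_{t}$ is at most
$C_{\epsilon}(\xi+\epsilon)^{j}$. Dominated convergence thus gives
$(\Theta(S)\rv{e})_{t}\to\Theta(\xi)\rv{e}_{\infty}=\rv{e}_{\infty}$. We claim
that, for some real $\gamma$,
\begin{equation} \label{limit}
\gamma\rv{e}_{\infty}
=\lambda\rv{e}_{\infty}+\sqrt{\lambda}\omega-\lambda\rv{m}_{\infty}.
\end{equation}
If $G$ converges near $\xi$, the same domination proves this with
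$\gamma=G(\xi)$. Appendix~\ref{app_B} proves it in general.

Put $\kappa=(1-\xi)\gamma+\xi\lambda$. Eliminating $\rv{m}_{\infty}$ gives
\[
\kappa\,\rv{e}_{\infty}=(1-\xi)\sqrt{\lambda}\omega-\lambda\rv{b}_{\infty},
\]
where $\lambda$, $\omega$, and $\rv{b}_{\infty}$ are independent. On
$\{\lambda>0\}$ the right side is almost surely nonzero, so $\kappa\neq0$. On
$\{\lambda=0\}$ we have $\rv{e}=0$ by (\ref{e_sc}), and the fractions below are
read as zero. Computing $\E[\rv{e}_{\infty}\rv{b}_{\infty}]$ and
$\E[\rv{e}_{\infty}^{2}]$ from this formula and comparing with (\ref{moments}),
we obtain
\[
1=\E\Big[\frac{\lambda}{\kappa}\Big]
=\E\Big[\frac{\lambda\{(1-\xi)\gamma+\xi\lambda\}}{\kappa^{2}}\Big],\qquad
1=\E\Big[\frac{\lambda\{(1-\xi)\sigma^{2}/\as+\xi\lambda\}}{\kappa^{2}}\Big].
\]
The second identity shows that $0<\E[\lambda/\kappa^{2}]<\infty$. Subtraction
then gives $\gamma=\sigma^{2}/\as$.

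Finally, take $x=\xi/\{(1-\xi)\gamma\}>0$. Then
$\eta(x)=1-\xi\E[\lambda/\kappa]=1-\xi$ and
$x\eta(x)=\xi/\gamma=\ds/\sigma^{2}$. Equation (\ref{R}) becomes
$R(-\ds/\sigma^{2})=\gamma=\sigma^{2}/\as$.
\end{IEEEproof}

\section{Conclusions}
The Bayes-optimality of CAMP rests on two facts. A Haar matrix can be fitted to
any scalar model with matching inner products, and the taps make the resolvent
satisfy $\E[\lambda/K]=1$. The first fact replaces the conditioning argument. The
second gives the orthogonality of the errors, the SE equation, and the fixed
point. As in \cite{CAMP}, convergence of the SE is a hypothesis. The experiments
reported there indicate that it can fail for large condition numbers.

\appendices
\section{Proof of (\ref{weighted}) Without a Norm Bound} \label{app_A}
Let $\bm{W}=\bm{A}^{\T}\bm{A}$. Call $\bm{v}$ {\em tame} if
$|\bm{W}^{k}\bm{v}|=O(1)$ almost surely for every $k$. By Lemma~\ref{lem_LLN} and
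the inequality $|\bm{\Lambda}^{j}\bm{v}|^{2}\leq|\bm{v}||\bm{\Lambda}^{2j}\bm{v}|$,
it suffices to show that each $\tilde{\bm{q}}_{t}$ is tame.

By (\ref{m_vec}), $\tilde{\bm{q}}_{t}$ is the last member of a finite list that
starts with $\bm{A}^{\T}\bm{w}$ and $\bm{x}$. Each later member arises from
earlier ones by applying $\bm{W}$, applying a denoiser, or taking a linear
combination with bounded random coefficients. The first member is tame by
Lemma~\ref{lem_LLN}. Let $\bm{v}$ be the $i$th member, and suppose that its
predecessors are tame. Clearly $|\bm{v}|=O(1)$.

{\em Truncation.} Fix $j\geq i$ and an integer $L$ with $1\leq L<\|\bm{W}\|$.
All bounds below are uniform in $L$. Let $\bm{P}$ be the spectral projection of
$\bm{W}$ onto $(L,\infty)$, and let $n_{L}$ be its rank. By
Assumption~\ref{ass_A},
\begin{equation} \label{tail}
1/N\leq n_{L}/N=O(L^{-k})\qquad\text{for every }k.
\end{equation}
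Form $\bm{\Lambda}'$ by rounding the eigenvalues in $[0,L]$ down to multiples of
$L^{-j}$ and replacing the others with the most frequent rounded value. That
value then has multiplicity at least $N/(2L^{j+1})$.

Recompute the list with $\bm{W}'=\bm{V}\bm{\Lambda}'\bm{V}^{\T}$, with first
member $\bm{n}=(\bm{I}-\bm{P})\bm{A}^{\T}\bm{w}$, and with the original
coefficients rounded to multiples of $1/N$. Let $\bm{v}'$ be its $i$th member.
Every tame $\bm{u}$ satisfies
$|\bm{P}\bm{u}|+|(\bm{W}-\bm{W}')\bm{u}|=O(L^{-j})$. So each step adds an error
$O(L^{-j})$ and multiplies earlier errors by $O(L)$. Hence
$|\bm{v}-\bm{v}'|=O(L^{i-j})$ and $|\bm{v}'|=O(1)$.

{\em Symmetry.} In the eigenspace of $\bm{\Lambda}'$ for the most frequent value,
let $\mathcal{U}$ be the subspace orthogonal to $\bm{V}^{\T}\bm{n}$. It is
determined by $\mathfrak{F}$, contains the $n_{L}$ coordinate axes with
$\lambda_{n}>L$, and has dimension $n'\geq N/(4L^{j+1})$.

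Condition on $\mathfrak{F}$, and use any deterministic choice of rounded
coefficients. Multiplying $\bm{V}$ on the right by an orthogonal map that fixes
$\mathcal{U}^{\perp}$ pointwise preserves the law of $\bm{V}$. It leaves
$\bm{W}'$, $\bm{n}$, and hence $\bm{v}'$ unchanged. The component of
$\bm{V}^{\T}\bm{v}'$ in $\mathcal{U}$ therefore has a uniform direction, which we
represent by a normalized Gaussian vector.

Put $r=\sqrt{Nn_{L}}\geq\max\{n_{L},\sqrt{N}\}$. The Chernoff bounds
$\Pr(\chi_{n_{L}}^{2}>2r)\leq e^{-r/8}$ and
$\Pr(\chi_{n'}^{2}<n'/2)\leq e^{-n'/16}$ show that
\[
|\bm{P}\bm{v}'|^{2}\leq(4r/n')\,|\bm{v}'|^{2}
\]
fails with probability at most $2e^{-\sqrt{N}/8}$. (The inequality is trivial if
$n'\leq4r$.) Eventually $\|\bm{W}\|\leq N$, and there are only polynomially many
choices of $L\leq N$ and of rounded coefficients. By the Borel--Cantelli lemma,
the inequality eventually holds for all of them, including the actual choice.

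Using (\ref{tail}), we conclude that
\[
|\bm{P}\bm{v}|=O(L^{i-j})+O\big(L^{(j+1)/2}(n_{L}/N)^{1/4}\big)=O(L^{i-j}).
\]
For $L\geq\|\bm{W}\|$ the projection is zero. Taking $j=i+k+1$ gives
$|\bm{W}^{k}\bm{v}|^{2}\leq|\bm{v}|^{2}+\sum_{L\geq1}(L+1)^{2k}O(L^{-2k-2})=O(1)$.
Thus $\bm{v}$ is tame.

\section{Proof of (\ref{limit}) Without Convergence of $G$} \label{app_B}
Let $\rv{v}=G(S)\rv{e}$. By (\ref{e_sc}), $\rv{v}_{t}$ converges in $L^{2}$ to
the right side of (\ref{limit}), which we call $\rv{v}_{\infty}$. We must show
that $\rv{v}_{\infty}$ is a multiple of $\rv{e}_{\infty}$, which is nonzero by
(\ref{moments}). The continuous bilinear map
$\rv{u}\wedge\rv{u}'=\rv{u}\otimes\rv{u}'-\rv{u}'\otimes\rv{u}$ on $L^{2}$
vanishes exactly on linearly dependent pairs.

Put $p_{t}=\xi^{t}/(\bar{\xi}_{0}\cdots\bar{\xi}_{t-1})$. Then
$p_{t+1}/p_{t}\to1$ and $p_{t}(S\rv{u})_{t}=\xi p_{t-1}\rv{u}_{t-1}$. By
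antisymmetry,
\begin{equation} \label{wedge}
\sum_{i+j=t}p_{i}p_{j}\,\rv{e}_{i}\wedge\rv{v}_{j}
=\sum_{k=0}^{t}g_{k}\xi^{k}\sum_{i+j=t-k}p_{i}p_{j}\,\rv{e}_{i}\wedge\rv{e}_{j}
=0.
\end{equation}
If $\sum_{t}p_{t}=\infty$, multiply (\ref{wedge}) by $s^{t}$, sum over $t$, divide
by $(\sum_{t}p_{t}s^{t})^{2}$, and let $s\uparrow1$. This gives
$\rv{e}_{\infty}\wedge\rv{v}_{\infty}=0$, as required.

Otherwise, rescale so that $\sum_{t}p_{t}=1$, and write
$\hat{\rv{u}}=\sum_{t}p_{t}\rv{u}_{t}$. This average turns $S$ into $\xi$ and
$\Theta(S)$ into $1$. So the averages and the limits both satisfy
\begin{equation} \label{both}
\rv{e}=(1-\xi)\rv{m}-\rv{b},\qquad
\rv{v}=\lambda\rv{e}+\sqrt{\lambda}\omega-\lambda\rv{m},\qquad
\E[\sqrt{\lambda}\omega\,\rv{m}]=\sigma^{2}.
\end{equation}
In particular $\E[\sqrt{\lambda}\omega\,\hat{\rv{e}}]=(1-\xi)\sigma^{2}$, so
$\hat{\rv{e}}\neq0$. Summing (\ref{wedge}) gives
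$\hat{\rv{v}}=\gamma\hat{\rv{e}}$ for some real $\gamma$.

To reach the limits we use truncated exponential weights, a device from the study
of heavy-tailed convolutions~\cite{Foss}. Fix $c>0$. For $\epsilon>0$ we have
$\sum_{t}p_{t}e^{\epsilon t}=\infty$, so there is a real $\tau$ for which
$\pi_{t}=e^{\epsilon\min\{t,\tau\}}-1$ satisfies $\sum_{t}p_{t}\pi_{t}=c$. The
inequalities
$\max\{\pi_{i},\pi_{j}\}\leq\pi_{i+j}\leq\pi_{i}+\pi_{j}+\pi_{i}\pi_{j}$ imply
\[
|\pi_{i+j}-\pi_{i}-\pi_{j}|\leq\pi_{i}\pi_{j}+\min\{\pi_{i},1\}.
\]
As $\epsilon\to0$, each $\pi_{i}$ tends to zero. Hence
$\sum_{i}p_{i}\min\{\pi_{i},1\}\to0$, and
$\sum_{i}p_{i}\pi_{i}\rv{u}_{i}\to c\,\rv{u}_{\infty}$ for every convergent
sequence $\rv{u}$. Multiply (\ref{wedge}) by $\pi_{t}$, sum over $t$, and let
$\epsilon\to0$ to obtain
\[
c\,(\rv{e}_{\infty}\wedge\hat{\rv{v}}+\hat{\rv{e}}\wedge\rv{v}_{\infty})=O(c^{2}).
\]
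Letting $c\to0$ gives
$\hat{\rv{e}}\wedge(\rv{v}_{\infty}-\gamma\rv{e}_{\infty})=0$. Thus
$\rv{v}_{\infty}-\gamma\rv{e}_{\infty}=\zeta\hat{\rv{e}}$ for some real $\zeta$.

It remains to show that $\zeta=0$. Let $\kappa=(1-\xi)\gamma+\xi\lambda$. Apply
the map $\rv{u}\mapsto\E[\omega\rv{u}\,|\,\lambda]/\sigma^{2}$, which annihilates
$\hat{\rv{b}}$ and $\rv{b}_{\infty}$. Denote the images of $\hat{\rv{m}}$ and
$\rv{m}_{\infty}$ by $\hat{k}$ and $k$. By (\ref{both}),
\[
\sqrt{\lambda}-\kappa\hat{k}=0,\qquad
\sqrt{\lambda}-\kappa k=\zeta(1-\xi)\hat{k},\qquad
\E[\sqrt{\lambda}\hat{k}]=\E[\sqrt{\lambda}k]=1.
\]
Multiplying the second identity by $\hat{k}$ and averaging gives
$0=\zeta(1-\xi)\E[\hat{k}^{2}]$. Since $\hat{k}\neq0$, we conclude that $\zeta=0$.

\end{document}
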